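\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
{\theoremstyle{remark}\newtheorem{remark}{Remark}}
\numberwithin{equation}{section}

\newcommand\bbR{\mathbb{R}}
\newcommand\bbT{\mathbb{T}}
\newcommand\bxi{\boldsymbol{\xi}}
\newcommand\bu{\boldsymbol{u}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\He{\mathit{He}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}
\newcommand\cX{\mathcal{X}}
\newcommand\eps{\varepsilon}
\newcommand\Op{O_{\prec}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\title{Divergence of Grad's Moment Method\\ and of Its Globally Hyperbolic Regularization}
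\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Grad's moment systems and their globally hyperbolic regularization do not, in general, converge to the kinetic equation as the order $M$ tends to infinity. The setting is the BGK equation with three-dimensional velocity, the collisionless Boltzmann equation included. For a dense $G_\delta$ set of smooth periodic local Gaussian data, the shear stress of the moment system grows along a subsequence of orders faster than every power of $M$, in every Sobolev norm of negative order. This happens before the time $(\log M)/M$, while the solution is still smooth. The data can be arbitrarily close to a constant Maxwellian, so the divergence is unrelated to Holway's bound on the temperature ratio. It is caused by the fastest characteristic waves, which are amplified by a temperature gradient and are coupled to the low order moments by the closure.
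\end{abstract}

\section{Introduction}

Grad's moment method \cite{Grad} expands the distribution function of a gas in Hermite polynomials about its local Maxwellian and keeps the terms of degree at most $M$. The resulting systems are hyperbolic only in a part of the state space. Cai, Fan and Li \cite{CFL1,CFL} removed this defect by changing the equations of the highest order. Their systems are hyperbolic for every $M$ and every state of positive density and temperature, and they are now used with many moments as a velocity discretization of kinetic equations. This use rests on the expectation that the moment solutions converge to the kinetic solution as $M\to\infty$.

Convergence has been proved for linear closures \cite{SZ,BBJ,SGT}, in particular for expansions about a fixed Maxwellian. For expansions about the local Maxwellian there is numerical evidence \cite{ATW,Cai21}, and at each fixed order the regularized system is linearly stable at equilibrium \cite{DFLZ,ZYL}. One obstruction to convergence is known. Holway \cite{Holway} and, in greater generality, Cai and Torrilhon \cite{CT} showed that the Hermite series of the exact solution can diverge when the temperature varies by a factor larger than two. Below this ratio both hierarchies have been expected to converge; see \cite[Section 3.1.2]{Cai21}. To our knowledge, no theorem in either direction was available there.

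In this paper the question is answered in the negative. We consider both hierarchies for the collisionless equation, which is the setting of \cite{CFL}, and for the BGK equation. For generic smooth local Gaussian data, and hence for data arbitrarily close to a constant equilibrium, the shear stress $p_{23}$ is unbounded as $M\to\infty$, on every interval $(0,T)$ and in every negative Sobolev norm (Theorem \ref{thm:main}). The moment solutions are classical at the times in question, so the result does not depend on a choice of weak solutions for the nonconservative system.

The mechanism is as follows. The characteristic speeds are $u+z\sqrt\theta$, where $z$ is a zero of a Hermite polynomial \cite{CFL}. A short wave of the family $z$ which travels from the temperature $\theta_1$ to the temperature $\theta_2$ is multiplied by about $(\theta_1/\theta_2)^{z^2/4}$, and $z^2/4\approx M$ for the fastest family. This alone is harmless, because Gaussian data hardly excite the fast waves and the low order moments hardly see them. However, the closure depends on $u$ and $\theta$, so a small ripple in these fields scatters slow waves into fast ones and back. We show that each scattering costs only a power of $M$ which is independent of the amplification. One ripple creates a fast wave, the wave grows on its way to a minimum of the temperature, and a second ripple converts it into shear stress. The two amplitudes can be chosen so that the stress becomes large while $\rho$, $u$ and $\theta$ stay under control.

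Several classical tools are used: progressing wave expansions \cite{Lax,Ludwig}, the control of an instability by an approximate solution \cite{Grenier}, and the detection of wave interactions by mixed derivatives with respect to small amplitudes, as in \cite{KLU}. That crossing waves emit waves of other families goes back to \cite{RR}. A different instability of Hermite methods, caused by a force term, is studied in \cite{DD}.

Section \ref{sec:pre} recalls the moment systems and extracts two subsystems from them. Section \ref{sec:main} states the main theorem and reduces it to a construction at a single order. Linear waves near a temperature minimum are analysed in Section \ref{sec:linear}. Their interaction is computed in Section \ref{sec:inter}, where the proof is completed.

\section{Preliminaries}\label{sec:pre}

\subsection{Moment systems for the BGK equation}

We consider plane periodic solutions of
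\begin{equation}\label{eq:bgk}
\partial_t f+\xi_1\partial_x f=\nu(\rho,\theta)\,(\rho\,\omega_{\bu,\theta}-f),
\qquad x\in\bbT=\bbR/2\pi\mathbb{Z},\quad \bxi\in\bbR^3 .
\end{equation}
Here $\omega_{\bu,\theta}=(2\pi\theta)^{-3/2}\exp(-|\bxi-\bu|^2/2\theta)$, and $\rho,\bu,\theta$ are the density, velocity and temperature of $f$. The collision frequency $\nu\ge0$ is any real analytic function on $(0,\infty)^2$, and $\nu\equiv0$ is allowed.

Let $\cP_M$ be the space of polynomials in $\bxi$ of degree at most $M$. The moments up to order $M$ form a linear functional $\mu$ on $\cP_M$. Let $\Pi_{\bu,\theta}$ be the orthogonal projection onto $\cP_M$ in $L^2(\omega_{\bu,\theta}\dd\bxi)$, and define the operator $A=A(\bu,\theta)$ by $(A\mu)(p)=\mu(\Pi_{\bu,\theta}(\xi_1p))$. The two hierarchies are
\begin{equation}\label{eq:system}
\partial_t\mu+A\,\partial_x\mu+\gamma\,(\partial_xA)\,\mu=\nu\,(\rho\,\omega_{\bu,\theta}-\mu),
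\qquad \gamma\in\{0,1\},
\end{equation}
where $\rho,\bu,\theta$ are computed from $\mu$. For $\gamma=1$ this is Grad's system, since $A\mu$ is the flux of the truncated Hermite series. For $\gamma=0$, the $x$-derivative of that series is truncated again before it is multiplied by $\xi_1$. This deletes the terms with the factor $\alpha_1+1$ from the equations of the Hermite coefficients $f_\alpha$ with $|\alpha|=M$, and so it gives the regularized system of \cite[Section 4]{CFL}. This description of the regularization is due to \cite{Frame,FKLLT}.

The initial data are taken from the set
\[
\cX=\{(\rho_0,u_0,\theta_0,\sigma_0)\in C^\infty(\bbT;\bbR^4):\ \rho_0>0,\ |\sigma_0|<\rho_0\theta_0\},
\]
which is open in a Fr\'echet space and is therefore a Baire space. An element of $\cX$ stands for the Gaussian $f_0(x,\cdot)$ with density $\rho_0$, velocity $(u_0,0,0)$ and pressure tensor
\[
p_{11}=p_{22}=p_{33}=\rho_0\theta_0,\qquad p_{23}=\sigma_0,\qquad p_{12}=p_{13}=0 .
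\]
The initial value of $\mu$ consists of the moments of $f_0$. We consider solutions which share with $f_0$ the symmetry $(\xi_2,\xi_3)\mapsto(-\xi_2,-\xi_3)$. For $\gamma=0$ every $C^1$ solution does so, by uniqueness for symmetrizable systems. Then $\bu=(u,0,0)$, and the shear stress is $\sigma=p_{23}=\mu(\xi_2\xi_3)$.

From now on $M$ is a large odd integer, and $m=M-2$.

\subsection{Zeros of Hermite polynomials}

Let $\He_j$ be the monic Hermite polynomials for the weight $e^{-z^2/2}$, and let $h_j=\He_j/\sqrt{j!}$. On $\bbR^{n+1}$, with standard basis $e_0,\dots,e_n$, put $(Z_ng)_j=\sqrt j\,g_{j-1}$ and $V_n=Z_n+Z_n^T$. The three-term recurrence reads
\begin{equation}\label{eq:rec}
(V_n-z)\,(h_0(z),\dots,h_n(z))^T=-\sqrt{n+1}\,h_{n+1}(z)\,e_n .
\end{equation}
Thus the eigenvalues of $V_n$ are the zeros $z$ of $\He_{n+1}$, and $|z|\le2\sqrt n$. Let $r_z=(r_{z,0},\dots,r_{z,n})^T$ be the unit eigenvector with $r_{z,0}>0$. We have $|h_j|\le2$ on $[-1,1]$ by Cram\'er's inequality. Together with the Christoffel--Darboux formula this gives
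\begin{equation}\label{eq:eigvec}
|r_{z,n}|=\frac1{\sqrt{n+1}},\qquad \sqrt n\,r_{z,n-1}=z\,r_{z,n},\qquad
r_{z,0}\ge\frac1{2\sqrt{n+1}}\ \text{ if }|z|\le1 .
\end{equation}

The letter $b$ always denotes a zero of $\He_{M-1}$, and $c$ a zero of $\He_{M+1}$. The smallest positive ones are $b_1$ and $c_1$. The largest $b$ is denoted by $\beta$, and $\beta=(2+o(1))\sqrt M$ \cite[Section 6.32]{Szego}.

\begin{lemma}\label{lem:zeros}
For large odd $M$, the zeros of $\He_{M-1}\He_{M+1}$ are simple and at least $M^{-3/2}$ apart. Zeros of the same factor are at least $\pi/\sqrt{M+2}$ apart. Moreover
\[
c_1=\Big(\frac\pi2+o(1)\Big)M^{-1/2},\qquad b_1-c_1=\Big(\frac\pi2+o(1)\Big)M^{-3/2},
\]
and $b-c\ge(3-o(1))(b_1-c_1)$ for every pair $(b,c)\ne(b_1,c_1)$ with $b>c$.
\end{lemma}

\begin{proof}
The function $y_n=e^{-z^2/4}\He_n$ solves $y_n''+(n+\frac12-\frac{z^2}4)y_n=0$. By Sturm comparison its zeros are at least $\pi(n+\frac12)^{-1/2}$ apart, and for even $n$ its first positive zero is $\frac\pi2(n+\frac12)^{-1/2}(1+O(n^{-2}))$. This gives the two asymptotic formulas, and $|c|\ge(3-o(1))c_1$ if $c\ne\pm c_1$.

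The identity $\He_{M+1}=(z^2-M)\He_{M-1}-z\He_{M-1}'$ shows that $\He_{M-1}(c)\ne0$, and that $w=y_{M-1}'/y_{M-1}$ satisfies $|w(c)|=|c/2-M/c|\le M/|c|$. Since $w'\ge-w^2-M$, we also have $|w(c)|\ge\sqrt M\cot(\sqrt M|b-c|)$ whenever $\sqrt M|b-c|<\pi/2$. Hence
\[
|b-c|\ge M^{-1/2}\arctan(|c|M^{-1/2})\qquad\text{for all }b,c .
\]
This proves the separation, and the last assertion for $c\ne\pm c_1$. For $c=\pm c_1$, the remaining positive differences are at least $c_1$.
\end{proof}

\subsection{Reduction of the moment system}

A \emph{frame} is a pair of smooth functions $u(t,x)$ and $\theta(t,x)>0$. They need not be the velocity and temperature of $\mu$, which we denote by $u_\mu,\theta_\mu$ when a distinction is needed. With $v=(\xi_1-u)/\sqrt\theta$, put
\[
F_j=\mu\big(h_j(v)\big),\qquad
E_j=\mu\Big(h_j(v)\Big(\frac{\xi_2^2+\xi_3^2}2-\theta\Big)\Big),\qquad
S_j=\mu\big(h_j(v)\,\xi_2\xi_3\big),
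\]
where $j\le M$ for $F$, and $j\le m$ for $E$ and $S$. We call $(F,E)$ the \emph{active} vector and $S$ the \emph{passive} vector of $\mu$. They satisfy
\begin{equation}\label{eq:macro}
\rho=F_0,\quad \rho(u_\mu-u)=\sqrt\theta F_1,\quad
3\rho(\theta_\mu-\theta)+\rho(u_\mu-u)^2=\sqrt2\,\theta F_2+2E_0,\quad \sigma=S_0 .
\end{equation}
On active vectors let $V=V_M\oplus V_m$, $Z=Z_M\oplus Z_m$ and $J(F,E)=(0,(F_j)_{j\le m})$, and let $e_0$ be the direction of $F_0$. On passive vectors let $V=V_m$, $Z=Z_m$ and $J=0$. In both cases $V$ has simple eigenvalues by Lemma \ref{lem:zeros}, and $A(u,\theta)$ acts as the symmetric matrix
\[
\Lambda=u+\sqrt\theta\,V .
\]
Let $g$ be the active or the passive vector of $\mu$. Since $h_j'=\sqrt j\,h_{j-1}$, the corresponding vector of $\partial_x\mu$ is $(\partial_x+\Omega_x)g$, where
\begin{equation}\label{eq:Omega}
\Omega_x=\frac{u_x}{\sqrt\theta}\,Z+\frac{\theta_x}{2\theta}\,ZV+\theta_xJ .
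\end{equation}
The same holds with $t$ in place of $x$. Thus, with $A$ evaluated at the frame, the left hand side of \eqref{eq:system} becomes
\begin{equation}\label{eq:transport}
(\partial_t+\Omega_t)g+\Lambda(\partial_x+\Omega_x)g\quad(\gamma=0),\qquad
(\partial_t+\Omega_t)g+(\partial_x+\Omega_x)(\Lambda g)\quad(\gamma=1).
\end{equation}

By \eqref{eq:macro} the active vector determines $\rho,u_\mu,\theta_\mu$. It therefore obeys a closed system, the \emph{active system}. The Maxwellian has passive vector zero, so $S$ obeys a linear homogeneous system whose coefficients come from the active one. This is a part of the reducibility of the coefficient matrix noticed in \cite{CFL}.

Conversely, take a smooth solution of the active system and insert its $\rho,u,\theta$ into \eqref{eq:system}. The result is a linear symmetrizable system, which has a unique smooth solution on the same time interval. By uniqueness this solution has the required symmetry and the given active vector, so it solves the nonlinear system \eqref{eq:system}.

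We call a smooth solution \emph{regular} if $\rho,\theta>0$ and the active system is strictly hyperbolic along it. By the standard theory of symmetrizable systems \cite{Kato,Majda}, a regular solution is unique among $C^1$ solutions with our symmetry. For fixed $M$, it persists on the same closed time interval under small changes of the data in $\cX$, and it depends continuously on them.

\section{Divergence of the Moment Systems}\label{sec:main}

The shear stress is measured in the weak norms
\[
\|\sigma\|_{-k,\tau}=\sup\Big\{\Big|\iint\sigma\zeta\dd x\dd t\Big|:\ \zeta\in C_c^\infty((0,\tau)\times\bbT),\ \|\zeta\|_{C^k}\le1\Big\}.
\]

\begin{theorem}\label{thm:main}
Let $\gamma\in\{0,1\}$, and let $\nu\ge0$ be real analytic. For every datum in a dense $G_\delta$ subset of $\cX$, there are orders $M_k\to\infty$ and times $0<\tau_k\le(\log M_k)/M_k$ with the following properties. The system \eqref{eq:system} of order $M_k$ has a regular solution on $[0,\tau_k]\times\bbT$. Its fields $\rho,u,\theta$ differ from their initial values by less than $1/k$, and its shear stress satisfies
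\[
\|\sigma\|_{-k,\tau_k}>M_k^{\,k},\qquad k=1,2,\dots
\]
\end{theorem}

Consequently, for every $T>0$, and however the solutions are continued beyond $\tau_k$, the shear stresses are unbounded in $L^1((0,T)\times\bbT)$ and in every $H^{-s}((0,T)\times\bbT)$. In contrast, every nonnegative solution of \eqref{eq:bgk} with nonincreasing energy satisfies $\|\sigma(t)\|_{L^1}\le\frac12\iint|\bxi|^2f_0\dd\bxi\dd x$.

\begin{remark}
The exceptional behaviour is not a defect of the Hermite expansion of the exact solution. Let $\nu=0$, and take a datum from the theorem which is uniformly close to $(1,0,1,0)$. The exact solution $f_0(x-t\xi_1,\bxi)$ has velocity close to $0$ and temperature close to $1$ for all time. All its derivatives are $O(e^{-|\bxi|^2/3})$ on bounded time intervals. So its Hermite series about the local Maxwellian converges faster than every power of $M$.
\end{remark}

\begin{remark}
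The theorem does not assert that $\rho$, $u$ or $\theta$ diverge, and it says nothing about analytic data or about the moderate orders used in practice. The quadratic Boltzmann operator is not covered, because it couples $S$ back to the active vector.
\end{remark}

The theorem follows from a construction at a single order.

\begin{proposition}\label{prop:main}
Let $(\rho_0,u_0,\theta_0,\sigma_0)\in\cX$. Suppose that $\rho_0,u_0,\theta_0$ are real analytic and that $\theta_0$ has a nondegenerate local minimum. Let $k\ge1$. For every sufficiently large odd $M$ there are a datum in $\cX$, within $M^{-k}$ of the given one in $C^k$, and a time $\tau\le(\log M)/M$ such that
\begin{equation}\label{eq:property}
\begin{gathered}
\text{the system of order $M$ has a regular solution on }[0,\tau]\times\bbT,\\
\sup_{t\le\tau}\|(\rho,u,\theta)(t)-(\rho,u,\theta)(0)\|_{\infty}<1/k,\qquad \|\sigma\|_{-k,\tau}>M^k .
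\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cX_k$ be the set of data for which \eqref{eq:property} holds with some odd $M\ge k$ and some $\tau\le(\log M)/M$. These sets decrease with $k$, and they are open by continuous dependence. The data allowed in Proposition \ref{prop:main} are dense in $\cX$. Applying the proposition with arbitrarily large $k'\ge k$ shows that each of them lies in the closure of $\cX_k$. Hence $\bigcap_k\cX_k$ is a dense $G_\delta$ set by Baire's theorem.
\end{proof}

The rest of the paper proves Proposition \ref{prop:main}. We fix its datum and the integer $k$. We place the minimum at $x=0$, and write $\theta_*=\theta_0(0)$ and $\kappa=\theta_0''(0)>0$.

\section{Linear Waves near a Temperature Minimum}\label{sec:linear}

\subsection{The background solution}

\begin{lemma}\label{lem:background}
There are constants $\delta>0$ and $C_\alpha$, independent of $M$, such that the active system with datum $(\rho_0,u_0,\theta_0)$ has a smooth solution for $0\le t\le\delta/\sqrt M$. In its own frame it satisfies
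\[
\rho,\theta\ge\delta,\qquad|\partial_{t,x}^\alpha(\rho,u,\theta)|\le C_\alpha,\qquad
|\partial_{t,x}^\alpha F_j|,\ |\partial_{t,x}^\alpha E_j|\le C_\alpha e^{-\delta j}.
\]
\end{lemma}

\begin{proof}
In its own frame $F_1=0$ and $F_2=-\sqrt2E_0/\theta$. Take as unknowns $u$, $\theta$ and the other coefficients. Group them by their index into blocks $w_j$, with $u,\theta$ included in $w_0$. The balance laws of momentum and energy express $u_t$ and $\theta_t$ through $w_0,\dots,w_3$, linearly in their $x$-derivatives. By \eqref{eq:Omega} and \eqref{eq:transport}, $M^{-1/2}\partial_tw_j$ is therefore a sum of a bounded number of terms of the forms
\[
a\,\partial_xw_i,\qquad (j+1)\,a\,w_i,\qquad (j+1)\,a\,(\partial_xw_l)\,w_i,\qquad |i-j|\le5,\quad l\le3 .
\]
The coefficients $a$ are holomorphic functions of $w_0,\dots,w_3$ near the initial values, bounded uniformly in $j$ and $M$. For small $r>0$ put
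\[
\|w\|_r=\sup_j\ \sup_{|\operatorname{Im}x|<r}e^{rj}\big((j+1)|w_j|+|\partial_xw_j|\big).
\]
Multiply any of the above terms by $j+1$, or differentiate it in $x$. In each resulting product, at most one factor $j+1$ or one derivative is not controlled by this norm, and it costs $C/(r-r')$ when $r$ is lowered to $r'$. Thus, on a fixed small ball about the datum, the right hand side is Lipschitz from $\|\cdot\|_r$ to $\|\cdot\|_{r'}$ with constant $C/(r-r')$. Its value at the datum is bounded uniformly in $M$.

Under these hypotheses the abstract Cauchy--Kovalevskaya theorem \cite{Nishida} gives a solution which stays in the ball of a smaller $r$, on an interval depending only on these constants. Our time variable is $\sqrt M\,t$, so this interval has the required form. Cauchy's estimates bound the $x$-derivatives. The coefficients of the $j$-th equation are also $O((j+1)^{3/2})$ uniformly in $M$, so the equations bound the $t$-derivatives.
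\end{proof}

We call this solution the \emph{background}. From now on $\rho,u,\theta$ denote its fields, and all vectors are taken in its frame.

\subsection{Scales and perturbation equations}

Put $\eta=10^{-4}/k$ and $N=110/\eta$. For a large constant $K$ define
\begin{equation}\label{eq:scales}
G=M^K,\qquad \ell=G^{-\eta},\qquad L=\sqrt{\frac{2\theta_*\log G}{(M+1)\kappa}},\qquad
\tau=\frac{L}{2\sqrt{(M+1)\theta_*}} .
\end{equation}
The number $G$ is the amplification over the distance $L$, and $\ell$ is the width of a pulse. We have $\tau=O(\sqrt{\log G}/M)$. So for fixed $K$ and large $M$, we have $\tau\le(\log M)/M$ and $e^{CM\tau}=M^{o(1)}$. All perturbations will be supported in
\[
\cD=\{0\le t\le\tau,\ |x|\le2L\},
\]
where we use the coordinates $s=t/\tau$ and $X=x/L$. In $\cD$,
\begin{equation}\label{eq:theta}
\theta=\theta_*+O(M^{-1}\log G),\qquad \theta_x=\kappa x+O(M^{-1}\log G),
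\end{equation}
and all characteristic speeds are at most $(1+o(1))L/\tau$ in absolute value.

We write $P\prec Q$, or $P=\Op(Q)$, if $|P|\le M^CQ$ for all large $M$, with an exponent $C$ that is \emph{independent of $K$}. The exponent may depend on $k$ and on the order of any derivative involved, and the threshold for $M$ may depend on $K$. Only finitely many such exponents occur. We take $K\ge1/\eta$ so large that each of the corresponding factors $M^C$ is at most $\ell^{-1/10}$, and then let $M\to\infty$. A function is \emph{tame} if it and each of its derivatives is $\prec1$.

\begin{lemma}\label{lem:equations}
Let $U$ be the difference between the active vector of a solution and that of the background, and let $S$ be its passive vector. For $|U|\le M^{-2}$ the equations have the form
\begin{align}
\cL_aU+\cA_a(U)\partial_xU&=\cN(U),\label{eq:U}\\
\cL_pS+\cA_p(U)\partial_xS+\cC(U,\partial_xU)S&=0,\label{eq:S}
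\end{align}
with the following properties.
\begin{enumerate}
\item[(a)] Each of $\cL_a,\cL_p$ has the form $\partial_t+\Lambda\partial_x+B$, where, in operator norm,
\begin{equation}\label{eq:B}
B=\frac{\theta_x}{2\sqrt\theta}\,H+O(M),\qquad H=VZV\ \ (\gamma=0),\qquad H=ZV^2\ \ (\gamma=1).
\end{equation}
Each derivative of $B$ is $O(M^{3/2})$. For each $n$, $B$ and its derivatives are bounded from the Euclidean norm with weights $(j+1)^{n+2}$ to that with weights $(j+1)^n$, uniformly in $M$.
\item[(b)] $\cA_a$, $\cA_p$ and $\cN$ are tame functions of $(t,x,U)$, and $\cC$ is affine in $\partial_xU$ with tame coefficients. $\cN$, $\cA_p$ and $\cC$ vanish for $U\equiv0$. The functions $\cA_a(0)$ and $\partial_U\cN(0)$ are exponentially small in $M$, with all derivatives.
\item[(c)] The part of $\cA_p(U)\partial_xS+\cC(U,\partial_xU)S$ which is linear in $U$ is
\begin{equation}\label{eq:bilinear}
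\cB[U]S=A'[U]\partial_xS+\gamma A'[\partial_xU]S+\cB_0(U,S).
\end{equation}
Here $A'[U]S$ and $\cB_0(U,S)$ are bilinear with tame coefficients. For the eigenvectors $r_c$ of the $F$-block and $r_b$ of the passive block,
\begin{equation}\label{eq:coupling}
A'[r_c]\,r_b=(m+1)\,r_{b,m}\,r_{c,0}\,\frac{\sqrt\theta}\rho\Big(c+\frac{b(c^2-1)}6\Big)e_m .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:macro}, $(u_\mu-u,\theta_\mu-\theta)$ is a smooth function of four entries of $U$, and it is $O(|U|)$. The vectors of one functional in two frames are related by the matrix $T$ obtained by integrating $\mathrm dT=-\Omega T$ along the segment between the frames. Since $\Omega=O(M)$ per unit change of the frame, $T$ and $T^{-1}$ are tame. In the background frame, $A(u_\mu,\theta_\mu)$ is $T^{-1}(u_\mu+\sqrt{\theta_\mu}V)T$, and the active vector of $\omega_{u_\mu,\theta_\mu}$ is $T^{-1}e_0$. Thus all coefficients are tame.

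Let $u',\theta'$ be the first variations of $u_\mu,\theta_\mu$. Only the last row of each block of $A$ depends on the frame. For the passive block,
\[
\Pi_{u_\mu,\theta_\mu}\big(\xi_1h_m(v)\xi_2\xi_3\big)
=\Big(\xi_1h_m(v)-\frac{P_{m+1}}{\sqrt{m!\,\theta^m}}\Big)\xi_2\xi_3,\qquad
P_n=\theta_\mu^{n/2}\He_n\Big(\frac{\xi_1-u_\mu}{\sqrt{\theta_\mu}}\Big).
\]
We have $\partial_{u_\mu}P_n=-nP_{n-1}$ and $\partial_{\theta_\mu}P_n=-\frac12n(n-1)P_{n-2}$. So the first variation of $A$ on this block is
\[
A'[U]S=(m+1)\Big(u'S_m+\frac{\sqrt m\,\theta'}{2\sqrt\theta}\,S_{m-1}\Big)e_m .
\]
For $U=r_c$, \eqref{eq:macro} gives $\rho u'=\sqrt\theta\,c\,r_{c,0}$ and $3\rho\theta'=\theta(c^2-1)r_{c,0}$. With \eqref{eq:eigvec} this proves (c).

In the same way, the first variation of $A$ on the active block acts only on coefficients of index at least $m-1$. For the background these are exponentially small. We leave the resulting linear terms in $\cA_a$ and $\cN$, which gives (b). Then $\cL_a$ and $\cL_p$ consist of \eqref{eq:transport} and the linearized collision term. The matrices in \eqref{eq:transport} are banded in the index, with entries $O((j+1)^{3/2})$. The only part of $B$ larger than $O(M)$ is the one displayed in \eqref{eq:B}. The linearized collision term is bounded in every weighted norm by Lemma \ref{lem:background}. This proves (a).
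\end{proof}

Since $Z+Z^T=V$, we have $\ip{Zr_z}{r_z}=z/2$. So for both values of $\gamma$ and every eigenvalue $z$ of $V$,
\begin{equation}\label{eq:rate}
\ip{Br_z}{r_z}=\frac{\theta_xz^3}{4\sqrt\theta}+O(M).
\end{equation}
This term is the source of the amplification.

\subsection{A weighted energy estimate}

Below, $\cL$ is either $\cL_a$ or $\cL_p$, $\ell'$ is either $\ell$ or $\ell^3$, and $\partial=\partial_{t,x}$. Define
\[
W=G^{\,(1-2s/5)X^2+2(1-s)/5},\qquad\text{so that}\quad 1\le W\le G^{4.4}\ \text{ in }\cD .
\]

\begin{lemma}\label{lem:energy}
In $\cD$, for every vector $g$,
\begin{equation}\label{eq:form}
\Big\langle\Big(\frac{W_t}W+\frac{W_x}W\Lambda+\frac12\Lambda_x-B\Big)g,\,g\Big\rangle\le CM|g|^2 .
\end{equation}
Consequently, for each fixed $n$ and large $M$, every smooth $g$ supported in $\cD$ satisfies
\begin{equation}\label{eq:crude}
\max_{|\alpha|\le n}\|(\ell'\partial)^\alpha g\|_\infty\le
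G^5\max_{|\alpha|\le n+1}\Big(\|(\ell'\partial)^\alpha g|_{t=0}\|_\infty+\|(\ell'\partial)^\alpha\cL g\|_\infty\Big).
\end{equation}
\end{lemma}

\begin{proof}
Consider one block $V=V_j$. For $\gamma=0$ we have $\ip{Hg}g=\frac12\ip{V^3g}g$. For $\gamma=1$, the identity $[Z,V]=(j+1)e_je_j^T-I$ gives
\[
\ip{Hg}g=\tfrac12\ip{V^3g}g+(j+1)\,g_j\,(Vg)_j-\ip{Vg}g=\tfrac12\ip{V_{j+1}^3g}g-\ip{Vg}g,
\]
where $g$ is extended by a zero entry. Also $\ip{Vg}g=\ip{V_{j+1}g}g$. Write the eigenvalues of $V_{j+\gamma}$ as $2\sqrt{M+1}\,y$, so that $|y|\le1$, and put $d=1-2s/5$. By \eqref{eq:scales}, \eqref{eq:theta}, \eqref{eq:B} and the spectral theorem, the left hand side of \eqref{eq:form} is at most $|g|^2$ times
\[
\frac{\log G}\tau\,\max_{|y|\le1}\Big(-\frac25X^2-\frac25+2X(dy-y^3)\Big)+O(M).
\]
For $\frac35\le d\le1$ we have $|dy-y^3|\le\max\{2(d/3)^{3/2},\,1-d\}\le\frac25$. So the maximum is at most $-\frac25(|X|-1)^2\le0$, which proves \eqref{eq:form}.

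Integration by parts now gives $\frac{\mathrm d}{\mathrm dt}\|Wg\|_{L^2}\le CM\|Wg\|_{L^2}+\|W\cL g\|_{L^2}$. The commutator of $\cL$ with $(\ell'\partial)^\alpha$ is a combination of such derivatives of order at most $|\alpha|$, with coefficients $O(\sqrt M+\ell'M^{3/2})=O(M)$. Gronwall's inequality costs $M^{o(1)}$, the weight costs $G^{4.4}$, and the Sobolev embedding costs $\ell'^{-1/2}$. This proves \eqref{eq:crude}.
\end{proof}

\subsection{Propagation of short pulses}

Fix a nonzero $\psi_{N+1}\in C_c^\infty(-1,1)$. Define $\psi_{j-1}=\psi_j'$ for all integers $j\le N+1$, and write $\psi=\psi_0$. Let $|x_0|\le0.99L$. For each eigenvalue $z$ of $V$ put $\lambda_z=u+z\sqrt\theta$, and define the phase $\phi_z$ and the gain $\Gamma_z$ by
\begin{align*}
(\partial_t+\lambda_z\partial_x)\phi_z&=0,&\phi_z(0,x)&=x-x_0,\\
(\partial_t+\lambda_z\partial_x)\Gamma_z&=-\ip{Br_z}{r_z}\Gamma_z,&\Gamma_z(0,x)&=1 .
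\end{align*}
Since $\tau\sqrt M\to0$, we have $\partial_x\phi_z=1+o(1)$, and $\phi_z$ and $\log\Gamma_z$ are tame. For the same reason, the signed distance $\Delta$ between characteristics of the families $z$ and $z'$ obeys
\begin{equation}\label{eq:separation}
\Delta(t)=(1+o(1))\,\Delta(0)+(1+o(1))\sqrt{\theta_*}\,(z-z')\,t .
\end{equation}
The sets $\{|\phi_z|\le\ell'\}$ are called the \emph{strips}. They lie in $\cD$, and $\Gamma_z^{\pm1}\le G^5$ on the strip of $z$ by \eqref{eq:rate}.

The next lemma says that a pulse in the direction $e_0$ excites only slow waves, and so is not amplified.

\begin{lemma}\label{lem:pulse}
Let $i\in\{0,1\}$, and let $g$ solve $\cL g=0$ with $g(0,x)=\psi_i((x-x_0)/\ell')\,e_0$. Then the following hold for $0\le t\le\tau$ and each $\alpha$.
\begin{enumerate}
\item[(i)] Outside the strips, $(\ell'\partial)^\alpha g\prec G^{-100}$.
\item[(ii)] In the region $|x-x_0|\le2M^{1/4}\tau$, we have $\Gamma_z^{\pm1}\prec1$ on the strip of $z$, and
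\[
(\ell'\partial)^\alpha\Big(g-\sum_z\Gamma_z\,\ip{e_0}{r_z}\,\psi_i(\phi_z/\ell')\,r_z\Big)\prec\ell' .
\]
\item[(iii)] In the region $|x-x_0|\ge M^{1/4}\tau$, $(\ell'\partial)^\alpha g\prec G^{-100}$.
\end{enumerate}
In particular $(\ell'\partial)^\alpha g\prec1$ everywhere.
\end{lemma}

\begin{proof}
Put $\tilde g=\sum_z\sum_{n=0}^N\ell'^{\,n}a_{z,n}\,\psi_{i+n}(\phi_z/\ell')$, where $a_{z,0}=\Gamma_z\ip{e_0}{r_z}r_z$ and, for $n\ge1$,
\[
\partial_x\phi_z\,(\Lambda-\lambda_z)a_{z,n}=-\cL a_{z,n-1},\qquad
\ip{\cL a_{z,n}}{r_z}=0,\qquad \sum_za_{z,n}(0,x)=0 .
\]
The first equation determines the part of $a_{z,n}$ orthogonal to $r_z$. The second is a transport equation for $\ip{a_{z,n}}{r_z}$, and the third gives its initial value. By Lemma \ref{lem:zeros} and induction, $a_{z,n}/\Gamma_z$ is tame. The function $\tilde g$ is supported in the strips and has the same initial value as $g$. Moreover
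\[
\cL\tilde g=\ell'^{\,N}\sum_z(\cL a_{z,N})\,\psi_{i+N}(\phi_z/\ell')\prec G^{-105},
\]
and the same bound holds for its derivatives $(\ell'\partial)^\alpha$. Hence $(\ell'\partial)^\alpha(g-\tilde g)\prec G^{-100}$ by \eqref{eq:crude}, and (i) follows.

At a point of the strip of $z$ with $|x-x_0|\le2M^{1/4}\tau$, we have $|z|t\le CM^{1/4}\tau$. By \eqref{eq:rate},
\[
|\log\Gamma_z|\le CM^{5/4}L\tau+CM\tau=o(\log M).
\]
This proves (ii).

For (iii), note that the equation expresses $(\ell'\partial)^\alpha g|_{t=0}$ through finitely many products of $\Lambda$, $B$ and their derivatives, applied to $e_0$. By Lemma \ref{lem:equations}(a) these are bounded uniformly in $M$. So \eqref{eq:crude} gives
\begin{equation}\label{eq:time}
|(\ell'\partial)^\alpha g|\le C_\alpha G^5\qquad\text{for every }\alpha,
\end{equation}
with no further loss of powers of $M$. Let $(t,x)$ lie in the strip of $z$, with $|x-x_0|\ge M^{1/4}\tau$. Then $|\lambda_z|\ge M^{1/4}/C$ and $t\ge\tau M^{-1/4}/C$. This strip passes over the point $x$ in a time less than $t_0=C\ell'M^{-1/4}$. By \eqref{eq:separation} the other strips are at a distance at least $\tau M^{-7/4}/C$, which is much larger than $\sqrt M\,t_0$. Therefore the segment $[t-2t_0,t-t_0]\times\{x\}$ meets no strip, and (i) holds on it. Lagrange interpolation at $j$ equidistant points of this segment, together with \eqref{eq:time}, gives
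\[
|(\ell'\partial)^\alpha g(t,x)|\le C_j\,\Op(G^{-100})+C_{\alpha,j}\,M^{-j/4}G^5 .
\]
The exponent in the first term does not depend on $j$. Taking $j\ge420K$ proves (iii).
\end{proof}

\section{Interaction of Waves}\label{sec:inter}

Put
\[
x_1=-0.98L,\qquad \eps_1=G^{-0.70},\qquad \eps_2=G^{-0.22}.
\]
Let $U^1,U^2$ solve $\cL_aU^j=0$, and let $S^0$ solve $\cL_pS^0=0$, with the initial values
\[
U^1=\psi\Big(\frac{x-x_1-M\ell}\ell\Big)e_0,\qquad
U^2=\psi\Big(\frac x{\ell^3}\Big)e_0,\qquad
S^0=\psi_1\Big(\frac{x-x_1}\ell\Big)e_0 .
\]
Lemma \ref{lem:pulse} applies to all three. For $q\in[-1,1]^2$ let $U^{\rm lin}=q_1\eps_1U^1+q_2\eps_2U^2$. Let $U(t,x,q)$ and $S(t,x,q)$ solve \eqref{eq:U} and \eqref{eq:S} with the initial values of $U^{\rm lin}$ and $S^0$. In terms of the data, $U$ adds two small ripples to $\rho_0$ and leaves $u_0,\theta_0$ unchanged.

\subsection{Existence of the perturbed solutions}

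\begin{lemma}\label{lem:exist}
For all $q\in[-1,1]^2$, the solutions $U$ and $S$ exist and are smooth on $[0,\tau]\times\bbT$, and the active system is strictly hyperbolic along $U$. For $j+|\alpha|\le500$,
\begin{equation}\label{eq:bounds}
|(\ell^3\partial_x)^j\partial_q^\alpha U|\le G^{-0.02},\qquad |(\ell^3\partial_x)^j\partial_q^\alpha S|\le G^2 .
\end{equation}
At $q=0$, the differences $\partial_{q_i}U-\eps_iU^i$ and their derivatives in $(t,x)$ are exponentially small in $M$.
\end{lemma}

\begin{proof}
As long as $|U|\le G^{-0.02}$, each of the matrices $\Lambda+\cA_a$, $\Lambda+\cA_p$ differs from $\Lambda$ by $\Op(G^{-0.02})$. By Lemma \ref{lem:zeros} it has simple real eigenvalues. Its spectral projections $P_z$ yield the tame symmetrizer $\sum_zP_z^TP_z$. This differs from $I$ by $\Op(G^{-0.02})$, also after differentiation in $(t,x)$ at fixed $U$. By finite speed of propagation, $U$ and $S$ are supported in $\cD$.

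The remainder $R=U-U^{\rm lin}$ vanishes at $t=0$ and satisfies
\begin{equation}\label{eq:R}
\cL_aR+\cA_a(U)\partial_xR=\cN(U)-\cA_a(U)\partial_xU^{\rm lin}.
\end{equation}
In this proof a derivative means $\ell^3\partial_x$ or $\partial_{q_i}$. Let $n=505$ and
\[
\|R\|_n^2=\sum_{j+|\alpha|\le n}\iint W^2\,|(\ell^3\partial_x)^j\partial_q^\alpha R|^2\dd x\dd q .
\]
Suppose that $\|R\|_n\le G^{-0.03}$ up to some time. By the Sobolev embedding in the three variables $(x/\ell^3,q)$, the derivatives of $R$ and $U$ of order at most $n-2$ are then bounded by $G^{-0.02}$. The derivatives of $U^{\rm lin}$ of any fixed order obey the same bound.

By Lemma \ref{lem:pulse}(iii), $U^1$ is $\Op(G^{-100})$ except where $X=-0.98+o(1)$, and there $W\le G^{1.3604+o(1)}$. Likewise $U^2$ is $\Op(G^{-100})$ except where $X=o(1)$, and there $W\le G^{0.4+o(1)}$. Since $\eps_1^2=G^{-1.4}$ and $\eps_2^2=G^{-0.44}$, the product of $W$ with any two derivatives of $U^{\rm lin}$ is $\prec G^{-0.039}$. For $R=0$, the right hand side of \eqref{eq:R} is quadratic in $U^{\rm lin}$ up to exponentially small terms. So its norm is $\prec\ell^{-3}G^{-0.039}$.

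Now differentiate \eqref{eq:R} up to $n$ times, and perform the energy estimate with the weight $W$ and the symmetrizer. The operator $\cL_a$ contributes the growth rate $CM$, by \eqref{eq:form}. Apart from the source just estimated, every other term has an additional factor that is exponentially small or is a derivative of $U^{\rm lin}$ or $R$. In each product at most one derivative of $R$ has order above $n-2$. So these terms contribute a growth rate $\prec\ell^{-3}G^{-0.02}$, which is less than $1$. Gronwall's inequality gives
\[
\|R\|_n\prec\ell^{-3}G^{-0.039},\qquad\text{hence}\qquad\|R\|_n\le G^{-0.035}.
\]
This improves the assumption. By the continuation criterion for symmetrizable systems \cite{Majda}, $U$ exists up to the time $\tau$ and satisfies \eqref{eq:bounds}.

The same estimate applies to the linear equation \eqref{eq:S} in the norm $\|\cdot\|_{n-3}$. Initially $\|S\|_{n-3}\le G^{1.37}$, and the norm grows at most by a factor $M^{o(1)}$. The Sobolev embedding gives the second bound in \eqref{eq:bounds}. Finally, $U=R=0$ at $q=0$. There $\partial_{q_i}R$ solves the linearization of \eqref{eq:R} with zero initial value and an exponentially small source, which proves the last assertion.
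\end{proof}

We shall use twice the interpolation inequality on a fixed interval or square:
\begin{equation}\label{eq:interp}
\|\Phi\|_{C^i}\le C_j\,\|\Phi\|_{C^0}^{1-i/j}\,\|\Phi\|_{C^j}^{i/j},\qquad 0\le i\le j .
\end{equation}

\subsection{Emission and amplification of the fastest wave}

Let $S^1$ solve
\[
\cL_pS^1=Q^1:=-\cB[U^1]S^0,\qquad S^1|_{t=0}=0 .
\]
By Lemma \ref{lem:exist} and \eqref{eq:crude}, $\partial_{q_1}S|_{q=0}-\eps_1S^1$ is exponentially small in $C^1$. Let $\phi$ be the phase of the fastest passive family $\beta$, with $\phi(0,x)=x-x_1$. Let $\Gamma(t)$ be the gain $\Gamma_\beta$ on the characteristic $\phi=0$. On this curve $X=-0.98+s+o(1)$. By \eqref{eq:scales}, \eqref{eq:theta} and \eqref{eq:rate}, we have $\frac{\mathrm d}{\mathrm ds}\log\Gamma=(-2X+o(1))\log G$. Hence
\begin{equation}\label{eq:gain}
\Gamma(t)=G^{\,0.98^2-(0.98-s)^2+o(1)} .
\end{equation}
Put $\Sigma=\{0\le t\le\tau,\ -3M^3\ell\le\phi\le2\ell\}$.

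\begin{lemma}\label{lem:emit}
There are a tame function $\Psi$ on $\bbR$ and a point $y_*\in[-2M^3,1]$ such that $1\prec|\Psi^{(1-\gamma)}(y_*)|$ and, in $\Sigma\cap\{t\ge\tau/2\}$,
\begin{equation}\label{eq:fast}
(\ell\partial_x)^iS^1=\Gamma(t)\Big((\partial_x\phi)^i\,\Psi^{(i)}(\phi/\ell)\,r_\beta+\Op(\ell^{1/2})\Big),\qquad i=0,1 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{The source.} By Lemma \ref{lem:pulse}, $(\ell\partial)^\alpha Q^1\prec\ell^{-1}$. For $t\ge M^3\ell$, the strips of $U^1$ are disjoint from those of $S^0$. This follows from \eqref{eq:separation} and Lemma \ref{lem:zeros} for different speeds, and from the initial distance $M\ell$ for equal speeds. Hence $Q^1\prec G^{-99}$ for $t\ge M^3\ell$.

For $t\le M^3\ell$ we insert Lemma \ref{lem:pulse}(ii) into \eqref{eq:bilinear} and freeze the background at $(0,x_1)$. The phases become linear up to $\Op(\ell^2)$, and the gains are $1+\Op(\ell)$. Put $t=\ell t'/\sqrt\theta$. On the line $\phi=\ell y$, the arguments of the profiles of $S^0$ and $U^1$ become
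\[
y_b=y+(\beta-b)t',\qquad y_c=y-M+(\beta-c)t' .
\]
So the integral of $\ip{Q^1}{r_\beta}/\Gamma$ along this line, from the time $0$ to any $t\ge M^3\ell$, equals $\Psi(y)+\Op(\ell)$, where
\begin{equation}\label{eq:Psi}
\Psi(y)=\sum_{b,c}d_{bc}\int_0^\infty\big(\psi(y_c)\psi(y_b)+\gamma\,\psi'(y_c)\psi_1(y_b)\big)\dd t' .
\end{equation}
By \eqref{eq:coupling} and \eqref{eq:eigvec},
\[
|d_{bc}|=\frac{r_{b,0}\,r_{c,0}^2}\rho\,\Big|c+\frac{b(c^2-1)}6\Big| .
\]
The integrand in \eqref{eq:Psi} vanishes unless $|M-(b-c)t'|\le2$. This forces $b>c$ and $t'\le(M+2)M^{3/2}$, so $\Psi$ is tame. Since $y_b\ge y$, we have $\Psi(y)=0$ for $y\ge1$.

\emph{A lower bound for $\Psi$.} Let
\[
y_0=-M\,\frac{\beta-b_1}{b_1-c_1}\in[-2M^3,-M].
\]
If the pair $(b,c)$ contributes to $\Psi(y_0)$, then $(b-c)t'\le M+2$ and $(\beta-b)t'\ge|y_0|-1$ for some $t'$. Since $\beta-b\le2\beta$, it follows that $0<b-c\le(2+o(1))(b_1-c_1)$. By Lemma \ref{lem:zeros}, only the pair $(b_1,c_1)$ contributes. For this pair, $y_b$ and $y_c$ vanish at the same time $t'=M/(b_1-c_1)$. Integrating the second term by parts, we obtain
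\[
\Psi(y_0)=d_{b_1c_1}\Big(1-\gamma\,\frac{\beta-b_1}{\beta-c_1}\Big)\int_\bbR\psi((\beta-c_1)t')\,\psi((\beta-b_1)t')\dd t' .
\]
The integral is $(1+o(1))\|\psi\|_{L^2}^2/\beta$. The middle factor is at least $(b_1-c_1)/\beta$. Moreover $c_1+b_1(c_1^2-1)/6=(\frac56+o(1))c_1$, and $r_{b_1,0}$, $r_{c_1,0}$ are bounded below by \eqref{eq:eigvec}. Thus $1\prec|\Psi(y_0)|$. For $\gamma=1$ take $y_*=y_0$. For $\gamma=0$, the mean value theorem on $[y_0,1]$ provides $y_*$.

\emph{Propagation.} Since $\lambda_\beta$ is the largest passive speed, $S^0$ and $S^1$ vanish where $\phi\ge\ell$. Write $Y=S^1/\Gamma(t)=\sum_bY_br_b$ and $Y^*=\sup_\Sigma|Y|$. The width of $\Sigma$ is $\prec\ell$, so $\ip{Br_\beta}{r_\beta}$ varies across it by $\Op(\ell)$. Hence, in $\Sigma$,
\begin{align*}
(\partial_t+\lambda_b\partial_x)Y_b&=\ip{Q^1}{r_b}/\Gamma+\Op(Y^*)\qquad(b\ne\beta),\\
(\partial_t+\lambda_\beta\partial_x)Y_\beta&=\ip{Q^1}{r_\beta}/\Gamma+\Op\Big(\ell Y^*+\sum_{b\ne\beta}|Y_b|\Big).
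\end{align*}
Along a characteristic of a family $b\ne\beta$, the phase $\phi$ decreases at a rate at least $M^{-1/2}/C$. Traced backwards from a point of $\Sigma$, this characteristic reaches $t=0$ or the set $\phi\ge\ell$ within the time $M^4\ell$, and it stays in $\Sigma$ until then. The first equation therefore gives
\[
Y_b\prec\ell Y^*+\ell+\mathbf 1_{\{t\le2M^4\ell\}}\qquad(b\ne\beta).
\]
Insert this into the second equation. We find that $Y_\beta$ differs from the integral of $\ip{Q^1}{r_\beta}/\Gamma$ by $\Op(\ell Y^*+\ell)$. Thus $Y^*\prec1+\ell Y^*$, and so $Y^*\prec1$. It follows that
\[
Y-\Psi(\phi/\ell)\,r_\beta\prec\ell\qquad\text{in }\Sigma\cap\{t\ge\tau/2\},
\]
which proves \eqref{eq:fast} for $i=0$.

By \eqref{eq:crude}, $(\ell\partial_x)^jS^1\prec G^6$, and hence $(\ell\partial_x)^jY\prec G^{11}$. Apply \eqref{eq:interp} to $Y-\Psi(\phi/\ell)r_\beta$ in the variable $x/\ell$, on intervals of unit length, with $j=30/\eta$. Its first derivative is $\prec\ell^{1-1/j}G^{11/j}\le\ell^{1/2}$. This proves the case $i=1$.
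\end{proof}

\subsection{Conversion into shear stress}

Put $S^{12}=(\eps_1\eps_2)^{-1}\partial_{q_1}\partial_{q_2}S|_{q=0}$. By \eqref{eq:bounds}, $|S^{12}|\le G^3$.

\begin{lemma}\label{lem:convert}
There is $\zeta\in C_c^\infty((0,\tau)\times\bbT)$ with $\|\zeta\|_{L^1}\le1$ and $\|\zeta\|_{C^k}\le G^{0.001}$ such that
\[
\Big|\iint\ip{S^{12}}{e_0}\,\zeta\dd x\dd t\Big|\ge G^{0.95}.
\]
\end{lemma}

\begin{proof}
Let $y=\phi_{c_1}(t,x)$ be the phase of the family $c_1$ in $U^2$, so that $y=x$ at $t=0$. We use $(t,y)$ as coordinates. On the curve $y=0$ we have $X=o(1)$. It meets the curve $\phi=\ell y_*$ at a time $t_*=(0.98+o(1))\tau$. By \eqref{eq:gain},
\[
\Gamma_*:=\Gamma(t_*)\ge G^{0.96}.
\]
We work in the box $|t-t_*|\le\ell^2$, $|y|\le\ell^3$. Its diameter is $\prec\ell^2$. It lies in $\Sigma$, and by \eqref{eq:separation} it meets no other strip of $U^2$.

Apply $\partial_{q_1}\partial_{q_2}$ to \eqref{eq:S} at $q=0$. Up to exponentially small errors, each source term other than $-\cB[U^2]S^1$ contains a factor $U^1$ or $S^0$, or an $x$-derivative of one of them. By Lemma \ref{lem:pulse}(iii) and \eqref{eq:bounds}, these terms are $\prec G^{-90}$ in the box. The leading part of $\cB[U^2]S^1$ is $A'[U^2]\partial_xS^1$ if $\gamma=0$, and $A'[\partial_xU^2]S^1$ if $\gamma=1$. Lemma \ref{lem:pulse}(ii), Lemma \ref{lem:emit} and \eqref{eq:coupling} now show that, in the box,
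\begin{equation}\label{eq:Q12}
Q^{12}:=\cL_pS^{12}=\ell^{-1-2\gamma}\,\Gamma_*\Big(d_*\,\psi_{-\gamma}(y/\ell^3)\,e_m+\Op(\ell^{1/2})\Big),
\end{equation}
where $d_*$ is a constant with $1\prec|d_*|\prec1$. For the lower bound we used that $c_1+\beta(c_1^2-1)/6=-(\frac16+o(1))\beta$.

In the coordinates $(t,y)$,
\[
\cL_p=\partial_t+\cK^{-1}\partial_y+B,\qquad \cK=\big(\sqrt\theta\,\partial_x\phi_{c_1}\big)^{-1}(V_m-c_1)^{-1}.
\]
The matrix $\cK$ is symmetric, and it is tame by Lemma \ref{lem:zeros}. By \eqref{eq:rec},
\begin{equation}\label{eq:corner}
\big|\ip{(V_m-c_1)^{-1}e_m}{e_0}\big|=\frac1{\sqrt{m+1}\,|h_{m+1}(c_1)|}\ge\frac1{2\sqrt M}.
\end{equation}
So a source in the highest moment which moves with the speed $\lambda_{c_1}$ is felt in the lowest moment.

To make this precise, let $a(t,y)$ be a smooth vector function supported in $|t-t_*|<\ell^2$, and put
\[
I_j(a)=\iint\ip{S^{12}}a\,\psi_j(y/\ell^3)\dd y\dd t .
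\]
Integrate by parts in $y$, substitute $\partial_yS^{12}=\cK(Q^{12}-\partial_tS^{12}-BS^{12})$, and integrate by parts in $t$. This gives
\begin{equation}\label{eq:iterate}
I_j(a)=-\ell^3\iint\ip{\cK Q^{12}}a\,\psi_{j+1}(y/\ell^3)\dd y\dd t+I_{j+1}(\cT a),
\end{equation}
where $\cT a=\ell^3\big(B^T\cK a-\partial_t(\cK a)-\partial_ya\big)$.

Take $a=\chi((t-t_*)/\ell^2)\,e_0$, where $\chi\in C_c^\infty(-1,1)$ is fixed and has integral one. Then $\cT^na\prec\ell^n$. Apply \eqref{eq:iterate} $N$ times, starting from $j=-1-\gamma$. The final remainder is $\prec\ell^NG^3$. By \eqref{eq:Q12} we obtain
\[
I_{-1-\gamma}(a)=-\ell^{7-2\gamma}\,\Gamma_*\Big(d_*\,\ip{\cK(t_*,0)e_m}{e_0}\,\|\psi_{-\gamma}\|_{L^2}^2+\Op(\ell^{1/2})\Big).
\]
By \eqref{eq:corner} and the choice of $K$, the absolute value of this number is at least $\ell^8\Gamma_*\ge G^{0.95}$. It is the integral in the lemma for
\[
\zeta=\chi((t-t_*)/\ell^2)\,\psi_{-1-\gamma}(\phi_{c_1}/\ell^3)\,\partial_x\phi_{c_1}.
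\]
Finally, $\|\zeta\|_{L^1}=O(\ell^5)$ and $\|\zeta\|_{C^k}\prec\ell^{-3k}=G^{0.0003}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $\Phi(q)=\iint\ip{S(t,x,q)}{e_0}\,\zeta\dd x\dd t$. Lemmas \ref{lem:exist} and \ref{lem:convert} give
\[
\|\Phi\|_{C^{500}([-1,1]^2)}\le CG^2,\qquad
|\partial_{q_1}\partial_{q_2}\Phi(0)|\ge\eps_1\eps_2G^{0.95}=G^{0.03}.
\]
By \eqref{eq:interp} with $i=2$ and $j=500$, there is $q\in[-1,1]^2$ with $|\Phi(q)|\ge G^{0.02}$. For this $q$ consider the two data
\[
\Big(\rho_0+q_1\eps_1\psi\Big(\frac{x-x_1-M\ell}\ell\Big)+q_2\eps_2\psi\Big(\frac x{\ell^3}\Big),\ \ u_0,\ \ \theta_0,\ \
\sigma_0\pm G^{-0.01}\psi_1\Big(\frac{x-x_1}\ell\Big)\Big).
\]
They differ from the given datum by at most $CG^{-0.01}\ell^{-3k}\le M^{-k}$ in $C^k$, so they belong to $\cX$ for large $M$. They have the same active solution. By Lemma \ref{lem:exist} and Section \ref{sec:pre}, both generate regular solutions on $[0,\tau]\times\bbT$. The fields $\rho,u,\theta$ of these solutions change by $O(\tau+G^{-0.02})<1/k$.

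The passive system is linear. Therefore the two shear stresses $\sigma_\pm$ satisfy
\[
\iint(\sigma_+-\sigma_-)\,\zeta\dd x\dd t=2G^{-0.01}\Phi(q).
\]
For at least one of the signs, $|\iint\sigma_\pm\zeta\dd x\dd t|\ge G^{0.01}$. Since $K\ge10^4k$, for this sign
\[
\|\sigma_\pm\|_{-k,\tau}\ge G^{0.009}>M^k .
\]
This proves Proposition \ref{prop:main}, and with it Theorem \ref{thm:main}.
\end{proof}

\appendix
\section{Table of Notation}

\begin{center}
\renewcommand\arraystretch{1.2}
\begin{tabular}{lp{10.3cm}}
$M$, $m$ & The order of the system, which is odd, and $m=M-2$.\\
$\gamma$ & $1$ for Grad's system and $0$ for the regularized system.\\
$(F,E)$, $S$ & The active and passive vectors; $S_0=\sigma$ is the shear stress.\\
$b$, $c$, $\beta$ & Zeros of $\He_{M-1}$, zeros of $\He_{M+1}$, and the largest $b$.\\
$r_z$, $\lambda_z$, $\phi_z$, $\Gamma_z$ & Eigenvector, speed, phase and gain of the family $z$.\\
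$G$, $\ell$, $L$, $\tau$ & Amplification, pulse width, length and time; see \eqref{eq:scales}.\\
$\prec$, $\Op$ & Bounds up to a power of $M$ independent of $K$.\\
$U^1$, $U^2$, $S^0$ & The two density ripples and the initial shear pulse.\\
$S^1$, $S^{12}$ & The shear waves produced by one and by two scatterings.
\end{tabular}
\end{center}

\begin{thebibliography}{99}
\bibitem{ATW} J.~D. Au, M. Torrilhon and W. Weiss, The shock tube study in extended thermodynamics, \emph{Phys. Fluids} 13 (2001), 2423--2432.
\bibitem{BBJ} Y. Bourgault, D. Broizat and P.-E. Jabin, Convergence rate for the method of moments with linear closure relations, \emph{Kinet. Relat. Models} 8 (2015), 1--27.
\bibitem{Cai21} Z. Cai, Moment method as a numerical solver: challenge from shock structure problems, \emph{J. Comput. Phys.} 444 (2021), 110593; arXiv:2006.11115.
\bibitem{CFL1} Z. Cai, Y. Fan and R. Li, Globally hyperbolic regularization of Grad's moment system in one-dimensional space, \emph{Commun. Math. Sci.} 11 (2013), 547--571.
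\bibitem{CFL} Z. Cai, Y. Fan and R. Li, Globally hyperbolic regularization of Grad's moment system, \emph{Comm. Pure Appl. Math.} 67 (2014), 464--518; arXiv:1203.0376.
\bibitem{Frame} Z. Cai, Y. Fan and R. Li, A framework on moment model reduction for kinetic equation, \emph{SIAM J. Appl. Math.} 75 (2015), 2001--2023.
\bibitem{CT} Z. Cai and M. Torrilhon, On the Holway--Weiss debate: convergence of the Grad-moment-expansion in kinetic gas theory, \emph{Phys. Fluids} 31 (2019), 126105; arXiv:1909.06157.
\bibitem{DD} R. Dai and B. Despr\'es, On the quadratic stability of asymmetric Hermite basis with application to plasma physics with oscillating electric field, arXiv:2405.07811.
\bibitem{DFLZ} Y. Di, Y. Fan, R. Li and L. Zheng, Linear stability of hyperbolic moment models for Boltzmann equation, \emph{Numer. Math. Theory Methods Appl.} 10 (2017), 255--277.
\bibitem{FKLLT} Y. Fan, J. Koellermeier, J. Li, R. Li and M. Torrilhon, Model reduction of kinetic equations by operator projection, \emph{J. Stat. Phys.} 162 (2016), 457--486.
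\bibitem{Grad} H. Grad, On the kinetic theory of rarefied gases, \emph{Comm. Pure Appl. Math.} 2 (1949), 331--407.
\bibitem{Grenier} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, \emph{Comm. Pure Appl. Math.} 53 (2000), 1067--1091.
\bibitem{Holway} L.~H. Holway, Existence of kinetic theory solutions to the shock structure problem, \emph{Phys. Fluids} 7 (1964), 911--913.
\bibitem{Kato} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, \emph{Arch. Ration. Mech. Anal.} 58 (1975), 181--205.
\bibitem{KLU} Y. Kurylev, M. Lassas and G. Uhlmann, Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations, \emph{Invent. Math.} 212 (2018), 781--857.
\bibitem{Lax} P.~D. Lax, Asymptotic solutions of oscillatory initial value problems, \emph{Duke Math. J.} 24 (1957), 627--646.
\bibitem{Ludwig} D. Ludwig, Exact and asymptotic solutions of the Cauchy problem, \emph{Comm. Pure Appl. Math.} 13 (1960), 473--508.
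\bibitem{Majda} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.
\bibitem{Nishida} T. Nishida, A note on a theorem of Nirenberg, \emph{J. Differential Geom.} 12 (1977), 629--633.
\bibitem{RR} J. Rauch and M. Reed, Propagation of singularities for semilinear hyperbolic equations in one space variable, \emph{Ann. of Math.} 111 (1980), 531--552.
\bibitem{SGT} N. Sarna, J. Giesselmann and M. Torrilhon, Convergence analysis of Grad's Hermite expansion for linear kinetic equations, \emph{SIAM J. Numer. Anal.} 58 (2020), 1164--1194.
\bibitem{SZ} C. Schmeiser and A. Zwirchmayr, Convergence of moment methods for linear kinetic equations, \emph{SIAM J. Numer. Anal.} 36 (1998), 74--88.
\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.
\bibitem{ZYL} W. Zhao, W.-A. Yong and L.-S. Luo, Stability analysis of a class of globally hyperbolic moment system, \emph{Commun. Math. Sci.} 15 (2017), 609--633.
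\end{thebibliography}

\end{document}
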